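\documentclass{amsart}
\usepackage{mathpazo,fullpage,amsmath,amsthm,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\oo}{\mathfrak{o}}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{On the Vortex Polynomials of the Gross-Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Slow traveling waves of the Gross-Pitaevskii equation with many vortices have been built from the roots of two families of polynomials, under hypotheses that were checked in finitely many cases. We represent both families by Schlesinger transformations of explicit seeds and prove these hypotheses in every degree. This confirms a conjecture of Liu and Wei, classifies the balanced clusters of vortex rings, and yields traveling waves with $n(n+1)/2$ vortex pairs in the plane and with $2n+1$ vortex rings in space for every $n$.
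\end{abstract}

\section{Introduction}
Traveling waves of speed $c$ for the Gross-Pitaevskii equation are the solutions of
\begin{equation}
\ii c\,\partial_1U+\Delta U+(1-|U|^2)U=0,\qquad |U|\to1\ \text{at infinity}.
\label{eq:GP}
\end{equation}
Jones and Roberts \cite{JR} computed a branch of such waves which for small $c$ consists of one vortex pair in $\mathbb{R}^2$ or one vortex ring in $\mathbb{R}^3$. These waves were constructed rigorously in \cite{BS} and \cite{BOS}, respectively. Further branches, with more vortices, were found numerically in \cite{CS}. Gluing methods reduce the existence of a slow wave with many vortices to an algebraic problem: one needs a nondegenerate configuration of \emph{distinct} points on which the forces balance. This program has been carried out for
\begin{itemize}
\item Vortex pairs in $\mathbb{R}^2$, by Liu and Wei \cite{LW}. The vortices sit at the roots of certain Adler-Moser polynomials $A_n$. The construction requires that these have no repeated roots. Liu and Wei verified this for $n\le34$ and conjectured it for all $n$.
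\item Coaxial vortex rings in $\mathbb{R}^3$, by Ao, Huang, Liu, and Wei \cite{AHLW}. The rings sit at the roots of two consecutive members of a new family of polynomials $Q_n$. That the roots are distinct and the configuration nondegenerate was checked by computation for the first few values of $n$.
\end{itemize}
We know of no later work removing either restriction, and here we remove both.

A related construction appears in the treatment by Buckingham and Miller \cite{BM} of the algebraic solutions of the Painlev\'e-III (D7) equation. They solve the linear problem explicitly for the simplest member of the family, the \emph{seed}. All other members are then reached by Schlesinger transformations, which preserve the monodromy and change only an exponent. The outcome is a representation whose form is the same for all $n$. We follow that scheme in our Riemann-Hilbert representation of $A_n$, and the $Q_n$ are similarly generated from a seed. In \cite{BM} the representation is used for asymptotics as $n\to\infty$, whereas we need exact statements for each $n$. These come from a degree count for $A_n$, and from a $3$-adic perturbation argument for $Q_n$.

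\subsection{Vortex pairs and the polynomials $A_n$}
The Adler-Moser polynomials \cite{AM} are the Wronskians of the first $n$ odd Taylor coefficients in $\lambda$ of $\exp(t_1\lambda+t_3\lambda^3+t_5\lambda^5+\cdots)$. Their connection with point vortices is due to Bartman \cite{Ba}. To make the negative vortices mirror images of the positive ones, Liu and Wei take $t_1=x+\frac12$ and $t_k=1/(2k)$ for odd $k\ge3$. The series can then be summed. It is the case $\mu=\frac12$ of
\begin{equation}
E(\lambda)=E(\lambda,x;\mu):=\ee^{x\lambda}\left(\frac{1+\lambda}{1-\lambda}\right)^{\mu/2}=\sum_{k=0}^\infty e_k(x;\mu)\lambda^k,\qquad|\lambda|<1.
\label{eq:E}
\end{equation}
So $A_n$ is the monic multiple of $\Wr(e_1,e_3,\dots,e_{2n-1})$ for $\mu=\frac12$. Its degree is $N:=n(n+1)/2$, and
\[
A_1=x+\tfrac12,\qquad A_2=(x+\tfrac12)^3-\tfrac12.
\]
We will use the following result.

\medskip
\noindent\textbf{Planar gluing theorem} \cite{LW}. \emph{Suppose that $A_1,\dots,A_n$ have simple roots and that consecutive ones have no common root. Let $a_1,\dots,a_N$ be the roots of $A_n$. Then for all sufficiently small $c>0$, equation \eqref{eq:GP} in $\mathbb{R}^2$ has a solution with $N$ vortices of degree $1$ and $N$ vortices of degree $-1$. After a rotation and rescaling, their positions tend to $a_k$ and $-a_k$ as $c\to0$.}

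\subsection{Vortex rings and the polynomials $Q_n$}
Consider a cluster of $m$ positively and $n$ negatively oriented coaxial rings. After rescaling, let them meet a meridian plane at $a_1,\dots,a_m\in\mathbb{C}$ and $b_1,\dots,b_n\in\mathbb{C}$. The balancing equations of \cite{AHLW} are
\begin{equation}
\sum_{j\ne k}\frac{2}{a_k-a_j}-\sum_j\frac{2}{a_k-b_j}=-n,\qquad
\sum_{j\ne k}\frac{2}{b_k-b_j}-\sum_j\frac{2}{b_k-a_j}=m.
\label{eq:balance}
\end{equation}
The sum of all the left-hand sides is zero. This fixes the ratio of the two constants on the right, and their size is a normalization that can be changed by dilation. We assume $m>n\ge0$, since $m<n$ follows by exchanging the two kinds of points and reflecting them in the origin.

A \emph{balanced configuration} is a solution of \eqref{eq:balance} consisting of $m+n$ distinct points. It is \emph{symmetric} if the sets $\{a_k\}$ and $\{b_k\}$ are each invariant under complex conjugation. It is \emph{nondegenerate} if the kernel of the complex Jacobian of \eqref{eq:balance} is spanned by the translation $(1,\dots,1)$. The construction in \cite{AHLW} uses only these properties.

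\medskip
\noindent\textbf{Ring gluing theorem} \cite{AHLW}. \emph{Suppose that there is a symmetric nondegenerate balanced configuration with $m=n+1$. Then for all sufficiently small $c>0$, equation \eqref{eq:GP} in $\mathbb{R}^3$ has an axisymmetric solution with $n+1$ positively and $n$ negatively oriented vortex rings.}
\medskip

For monic polynomials $P,Q$ of degrees $m,n$, put
\begin{equation}
\mathcal{B}(P,Q):=P''Q-2P'Q'+PQ''+nP'Q-mPQ'.
\label{eq:B}
\end{equation}
This has degree less than $m+n$. Evaluating it at the roots of $PQ$ shows that distinct points satisfy \eqref{eq:balance} exactly when $\mathcal{B}(P,Q)=0$ for $P=\prod(x-a_k)$ and $Q=\prod(x-b_k)$.

Let $H_j:=1+\frac12+\cdots+\frac1j$, with $H_0:=0$. The polynomials of \cite{AHLW} are, up to translation, the monic polynomials $Q_n$ of degree $n$ defined by
\begin{equation}
\Wr\bigl((x-2H_j)\ee^{jx}:\ 0\le j\le n-1\bigr)=\mathrm{const}\cdot\ee^{n(n-1)x/2}Q_n(x).
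\label{eq:Qdef}
\end{equation}
The first few are
\begin{equation}
Q_0=1,\qquad Q_1=x,\qquad Q_2=x^2-2x+2,\qquad Q_3=x^3-5x^2+\tfrac{21}{2}x-8.
\label{eq:Qfirst}
\end{equation}

\subsection{Outline of the paper}
Section~\ref{sec:seeds} introduces the two seeds and the transformations that generate the two families. In Section~\ref{sec:planar} we represent $A_n$ by a Riemann-Hilbert problem and prove the conjecture of Liu and Wei (Theorem~\ref{thm:planar}).

The representation shows that $A_n$ is an Umemura polynomial of the Painlev\'e-III equation; compare \eqref{eq:E} with the determinant formula of Kajiwara and Masuda \cite{KM}. Once this is noticed, the simplicity of its roots can also be deduced from the results of Clarkson, Law, and Lin \cite{CLL}. What is new in Section~\ref{sec:planar} is thus the identification and its consequence for \eqref{eq:GP}. We include a short independent proof.

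We know of no corresponding earlier result for $Q_n$. In Section~\ref{sec:rings} we write $Q_n$ as a characteristic polynomial and prove that $Q_nQ_{n+1}$ has simple roots (Theorem~\ref{thm:simple}). In Section~\ref{sec:application} we run the transformations backwards to show that \eqref{eq:balance} has a balanced configuration only for $m=n+1$. That configuration is unique up to translation, and it is nondegenerate (Theorem~\ref{thm:rings}). The two gluing theorems, which we do not reprove, are used only for Corollary~\ref{cor:waves}.

\subsection{Notation}
Matrices and vectors are written in boldface, except for the identity $\mathbb{I}$ and $\sigma_3:=\operatorname{diag}(1,-1)$. The column vector with all entries equal to one is $\mathbf{1}$. We write $\partial$ for $\partial/\partial x$ and $\Wr$ for the Wronskian in $x$. An empty determinant equals $1$.

\section{The direct problem for the seed solutions}
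\label{sec:seeds}
\subsection{The two seeds}
Both families come from the equation
\begin{equation}
\partial^2y=\kappa\,\ee^{\varepsilon x}y,\qquad\varepsilon\in\{0,1\}.
\label{eq:seed}
\end{equation}
A power series $y=\sum_{j\ge0}\kappa^j\omega_j(x)$ solves \eqref{eq:seed} when
\begin{equation}
L\omega_0=0\quad\text{and}\quad L\omega_j=\omega_{j-1}\ \ (j\ge1),\qquad L:=\ee^{-\varepsilon x}\partial^2.
\label{eq:chain}
\end{equation}

For vortex pairs we take $\varepsilon=0$ and $\kappa=\lambda^2$. Since $E(-\lambda)=1/E(\lambda)$, the matrix $\boldsymbol{\Psi}:=E(\lambda)^{\sigma_3}$ is a simultaneous solution of the Lax pair
\begin{equation}
\boldsymbol{\Psi}_\lambda=\left(x+\frac{\mu}{1-\lambda^2}\right)\sigma_3\boldsymbol{\Psi},\qquad
\boldsymbol{\Psi}_x=\lambda\sigma_3\boldsymbol{\Psi}.
\label{eq:Lax}
\end{equation}
The second equation gives $e_k'=e_{k-1}$, where $e_k:=0$ for $k<0$. Hence $\omega_j:=e_{2j+1}$ satisfies \eqref{eq:chain}.

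For vortex rings we take $\varepsilon=1$ and
\[
\omega_j:=\frac{(x-2H_j)\ee^{jx}}{(j!)^2}.
\]
Here \eqref{eq:chain} follows from $H_j-1/j=H_{j-1}$. The series $y$ is a combination of the Bessel functions $I_0$ and $K_0$ of argument $2(\kappa\ee^x)^{1/2}$.

\subsection{Schlesinger transformations of the seeds}
In both cases the $\omega_j$ are linearly independent. Put $W_n:=\Wr(\omega_0,\dots,\omega_{n-1})$, and let
\[
T_nf:=\frac{\Wr(\omega_0,\dots,\omega_{n-1},f)}{W_n}
\]
be the monic differential operator of order $n$ that annihilates $\omega_0,\dots,\omega_{n-1}$. Then $T_ny=\mathcal{O}(\kappa^n)$. On solutions of \eqref{eq:seed}, $T_n$ acts as a gauge transformation of $(y,\partial y)$ that is polynomial in $\kappa$ and raises an exponent at $\kappa=0$ by $n$. The following lemma is a form of Crum's theorem \cite{Cr}.

\begin{lemma}
We have $T_nL=\ee^{-\varepsilon x}(\partial^2-\varepsilon n\partial+c_n)T_n$, where
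\[
c_n:=2(\log W_n)''-\varepsilon(\log W_n)'+\tfrac12\varepsilon n(n-1).
\]
In particular, $(\partial^2-\varepsilon n\partial+c_n)(W_{n+1}/W_n)=0$.
\label{lem:Crum}
\end{lemma}
\begin{proof}
By \eqref{eq:chain}, $T_nL$ annihilates the kernel of $T_n$. It is therefore divisible by $T_n$ on the right, with a quotient of the form $\ee^{-\varepsilon x}(\partial^2+b\partial+c_n)$. Write $T_n=\partial^n+t_1\partial^{n-1}+t_2\partial^{n-2}+\cdots$, so that $t_1=-W_n'/W_n$. Comparing the coefficients of $\partial^{n+1}$ and $\partial^n$ gives
\[
t_1-\varepsilon n=t_1+b,\qquad
t_2-\varepsilon(n-1)t_1+\tfrac12\varepsilon n(n-1)=t_2+2t_1'+bt_1+c_n.
\]
These determine $b$ and $c_n$. For the last assertion, apply the identity to $\omega_n$ and use $T_nL\omega_n=0$.
\end{proof}

We will convert such equations to bilinear form by means of the identity
\begin{equation}
Q^2\left[(P/Q)''+2(\log Q)''\,(P/Q)\right]=P''Q-2P'Q'+PQ''.
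\label{eq:bilinear}
\end{equation}

\section{Riemann-Hilbert representation for the planar polynomials}
\label{sec:planar}
In this section $\varepsilon=0$ and $\mu\notin\mathbb{Z}$.

\subsection{Formulation of the problem}
The index $n$ enters the jump condition of the following problem only as an exponent.
\begin{rhp}
Given $x\in\mathbb{C}$ and $n\ge1$, find a row vector $\mathbf{r}(\lambda)=(r_1(\lambda),r_2(\lambda))$ with these properties:
\begin{itemize}
\item Analyticity: $\mathbf{r}$ is bounded and analytic for $|\lambda|\ne\frac12$, with continuous boundary values $\mathbf{r}_+$ from inside the circle and $\mathbf{r}_-$ from outside.
\item Jump condition:
$\mathbf{r}_+=\mathbf{r}_-\boldsymbol{\Psi}\begin{bmatrix}1&1\\0&-1\end{bmatrix}\lambda^{n\sigma_3}$ for $|\lambda|=\frac12$.
\item Symmetry: $r_2(\lambda)=(-1)^nr_1(-\lambda)$ for $|\lambda|>\frac12$.
\end{itemize}
\label{rhp:planar}
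\end{rhp}
The jump condition continues $\mathbf{r}_-$ into the disc, with a pole of order at most $n$ at the origin. Hence $\mathbf{r}=\lambda^{-n}(p(\lambda),p(-\lambda))$ outside the circle, where $p$ is a polynomial of degree at most $n$. Put $y_\pm(\lambda):=p(\pm\lambda)E(\pm\lambda)$. Inside the circle we then have $\mathbf{r}=(y_+,\lambda^{-2n}(y_+-y_-))$. Since $y_+-y_-$ is odd, the solutions of Riemann-Hilbert Problem~\ref{rhp:planar} correspond to the polynomials $p$ of degree at most $n$ for which
\begin{equation}
y_+(\lambda)-y_-(\lambda)=\mathcal{O}(\lambda^{2n+1}),\qquad\lambda\to0.
\label{eq:Pade}
\end{equation}

Let $\mathbf{v}_i:=\partial^i(\omega_0,\dots,\omega_{n-1})^\top$. The coefficient of $\lambda^{2j+1}$ in $y_+$ is $\sum_ip_i\partial^i\omega_j$, where $p=\sum_ip_i\lambda^i$. So \eqref{eq:Pade} is equivalent to $\sum_{i=0}^np_i\mathbf{v}_i=\mathbf{0}$. Note also that
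\begin{equation}
W_n=\det(\mathbf{v}_0,\dots,\mathbf{v}_{n-2},\mathbf{v}_{n-1}),\qquad
W_n'=\det(\mathbf{v}_0,\dots,\mathbf{v}_{n-2},\mathbf{v}_n).
\label{eq:minors}
\end{equation}

\subsection{Consequences of the differential equation in $\lambda$}
The first equation in \eqref{eq:Lax} has rational coefficients, and this restricts how degenerate a solution can be. The Wronskian argument below goes back to Laguerre; see \cite{Mag}.

\begin{lemma}
For every $x\in\mathbb{C}$, a nonzero polynomial $p$ satisfying \eqref{eq:Pade} has degree at least $n-1$.
\label{lem:degree}
\end{lemma}
\begin{proof}
Let $D:=(1-\lambda^2)(y_-\partial_\lambda y_+-y_+\partial_\lambda y_-)$. By \eqref{eq:Lax},
\[
D=(1-\lambda^2)\bigl[p'(\lambda)p(-\lambda)+p(\lambda)p'(-\lambda)\bigr]+2\bigl[x(1-\lambda^2)+\mu\bigr]p(\lambda)p(-\lambda).
\]
This is a polynomial of degree at most $2\deg p+2$, and $D=\mathcal{O}(\lambda^{2n})$ by \eqref{eq:Pade}. If $\deg p\le n-2$, then $D\equiv0$, so $y_+/y_-$ is constant. Then $E(\lambda)^2$ is rational in $\lambda$, which is false for $\mu\notin\mathbb{Z}$.
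\end{proof}

\begin{lemma}
All roots of $W_n$ are simple.
\label{lem:simple-planar}
\end{lemma}
\begin{proof}
Suppose that $W_n(x)=W_n'(x)=0$. By Lemma~\ref{lem:degree}, the vectors $\mathbf{v}_0,\dots,\mathbf{v}_{n-2}$ are independent at $x$. By \eqref{eq:minors}, both $\mathbf{v}_{n-1}$ and $\mathbf{v}_n$ lie in their span. So \eqref{eq:Pade} has monic solutions $p$ and $q$ of degrees $n-1$ and $n$. With $z_\pm:=q(\pm\lambda)E(\pm\lambda)$ we obtain
\[
p(\lambda)q(-\lambda)-p(-\lambda)q(\lambda)=(y_+-y_-)z_--y_-(z_+-z_-)=\mathcal{O}(\lambda^{2n+1}).
\]
The left-hand side is a polynomial with leading term $2(-1)^n\lambda^{2n-1}$. This is a contradiction.
\end{proof}

\subsection{The translating configuration}
Now let $\mu=\frac12$. Lemma~\ref{lem:Crum} and \eqref{eq:bilinear} give
\begin{equation}
A_{n+1}''A_n-2A_{n+1}'A_n'+A_{n+1}A_n''=0.
\label{eq:AM}
\end{equation}
Next we apply Lemma~\ref{lem:Crum} to $\ee^x$. Subtracting consecutive rows of the determinant shows that
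\[
\Wr(\omega_0,\dots,\omega_{n-1},\ee^x)=\ee^x\Wr\bigl((1-\partial)\omega_0,\dots,(1-\partial)\omega_{n-1}\bigr).
\]
The functions $(1-\partial)\omega_j$ are the odd Taylor coefficients of
\[
(1-\lambda)E(\lambda,x;\tfrac12)=(1-\lambda^2)^{1/2}E(\lambda,x;-\tfrac12).
\]
The even factor $(1-\lambda^2)^{1/2}$ acts on the odd coefficients by a unitriangular matrix, so it does not affect their Wronskian. Moreover $E(\lambda,x;-\frac12)=E(-\lambda,-x;\frac12)$. It follows that $T_n\ee^x=\ee^xB_n/A_n$, where $B_n(x):=(-1)^NA_n(-x)$. Since $(\partial^2+c_n)T_n\ee^x=T_n\ee^x$, we find
\begin{equation}
B_n''A_n-2B_n'A_n'+B_nA_n''+2(B_n'A_n-B_nA_n')=0.
\label{eq:Tkachenko}
\end{equation}

At a common root of $A_n$ and $A_{n+1}$, equation \eqref{eq:AM} would give $A_n'A_{n+1}'=0$, contrary to Lemma~\ref{lem:simple-planar}. In the same way, \eqref{eq:Tkachenko} excludes a common root of $A_n$ and $B_n$. Evaluating \eqref{eq:Tkachenko} at the roots of $A_n$ completes the proof of the following theorem.

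\begin{theorem}
For every $n\ge1$, the roots $a_1,\dots,a_N$ of $A_n$ are simple, and none of them is a root of $A_{n+1}$. The $2N$ points $\pm a_k$ are distinct, and
\[
\sum_{j\ne k}\frac1{a_k-a_j}-\sum_j\frac1{a_k+a_j}=1,\qquad k=1,\dots,N.
\]
\label{thm:planar}
\end{theorem}

\section{Matrix representation for the ring polynomials}
\label{sec:rings}
From now on $\varepsilon=1$. We have no analogue of Lemma~\ref{lem:degree} for the Bessel seed. We use instead the linear system that defines $T_n$, which can be put in a very explicit form.

\subsection{A characteristic polynomial}
Let $\mathbf{M}_n$ be the $n\times n$ matrix, with indices $0\le j,k\le n-1$, whose entries are
\begin{equation}
(\mathbf{M}_n)_{jj}:=H_j+H_{n-1-j},\qquad(\mathbf{M}_n)_{jk}:=\frac1{j-k}\quad(j\ne k).
\label{eq:M}
\end{equation}

\begin{lemma}
We have $Q_n(x)=\det(x\mathbb{I}-\mathbf{M}_n)$ and $\mathcal{B}(Q_{n+1},Q_n)=0$.
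\label{lem:matrix}
\end{lemma}
\begin{proof}
Let $\ell_0,\dots,\ell_{n-1}$ be the Lagrange polynomials for the nodes $0,\dots,n-1$. Replacing $1,\partial,\dots,\partial^{n-1}$ by $\ell_0(\partial),\dots,\ell_{n-1}(\partial)$ changes the Wronskian \eqref{eq:Qdef} by a nonzero constant. Now
\[
\ell_k(\partial)\bigl[(x-2H_j)\ee^{jx}\bigr]=\ee^{jx}\bigl[(x-2H_j)\delta_{jk}+\ell_k'(j)\bigr].
\]
Here $\ell_j'(j)=H_j-H_{n-1-j}$. For $j\neq k$ we have $\ell_k'(j)=(w_j/w_k)/(j-k)$, where $w_j:=\prod_{i\ne j}(j-i)$. The factors $w_j/w_k$ are removed by a diagonal conjugation, which leaves $x\mathbb{I}-\mathbf{M}_n^\top$. This proves the first claim.

By \eqref{eq:Qdef}, $c_n=2(\log Q_n)''-(\log Q_n)'$, and $W_{n+1}/W_n$ is a multiple of $\ee^{nx}Q_{n+1}/Q_n$. So Lemma~\ref{lem:Crum} gives $(\partial^2+n\partial+c_n)(Q_{n+1}/Q_n)=0$. By \eqref{eq:bilinear}, this is the second claim.
\end{proof}

The bilinear equation in Lemma~\ref{lem:matrix} is due to \cite{AHLW}. With $\mathbf{J}:=\operatorname{diag}(0,\dots,n-1)$, we have the Calogero-Moser relation $[\mathbf{J},\mathbf{M}_n]=\mathbf{1}\mathbf{1}^\top-\mathbb{I}$ (see \cite{Wi}). A commutator with a diagonal matrix has zero diagonal. Therefore
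\begin{equation}
\mathbf{V}^{-1}\mathbf{M}_n\mathbf{V}\ \text{diagonal}\implies
\text{every diagonal entry of $\mathbf{V}^{-1}\mathbf{1}\mathbf{1}^\top\mathbf{V}$ equals $1$}.
\label{eq:CM}
\end{equation}

\subsection{A $3$-adic perturbation lemma}
Let $\mathbb{C}_3$ be the completed algebraic closure of $\mathbb{Q}_3$, with $|3|=\frac13$, and let $\oo$ be its ring of integers. A bar denotes reduction modulo the maximal ideal of $\oo$. We call a matrix over $\mathbb{C}_3$ \emph{integrally diagonalizable} if it is diagonalized by an element of $\mathrm{GL}(\oo)$.

\begin{lemma}
Let $\mathbf{X}=\mathbf{D}+\mathbf{G}$, where $\mathbf{G}$ has entries in $\oo$ and $\mathbf{D}$ is diagonal. Assume that any two diagonal entries of $\mathbf{D}$ are either equal or at distance at least $3$. For each value $\delta$ on the diagonal of $\mathbf{D}$, let $\mathbf{G}_\delta$ be the principal submatrix of $\mathbf{G}$ on the indices where that value occurs, and assume that $\overline{\mathbf{G}}_\delta$ has distinct eigenvalues.

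Then $\mathbf{X}$ is integrally diagonalizable. Its eigenvalues have the form $\delta+\eta$ with $\eta\in\oo$, and for each $\delta$ the reductions $\overline\eta$ run once through the eigenvalues of $\overline{\mathbf{G}}_\delta$.
\label{lem:perturb}
\end{lemma}
\begin{proof}
Fix $\delta$, and list first the indices where it occurs. In $\mathbf{X}-(\delta+\eta)\mathbb{I}$, divide each remaining row $i$ by $D_{ii}-\delta$, whose reciprocal lies in $3\oo$. The resulting matrix has entries in $\oo[\eta]$, and modulo $3$ it equals
\begin{equation}
\begin{bmatrix}\mathbf{G}_\delta-\eta\mathbb{I}&*\\\mathbf{0}&\mathbb{I}\end{bmatrix}.
\label{eq:reduced}
\end{equation}
Its determinant thus reduces to $\det(\overline{\mathbf{G}}_\delta-\eta\mathbb{I})$. By Hensel's lemma, each eigenvalue of $\overline{\mathbf{G}}_\delta$ lifts to some $\eta\in\oo$ for which $\delta+\eta$ is an eigenvalue of $\mathbf{X}$.

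Scale a corresponding eigenvector so that its largest entry is a unit. By \eqref{eq:reduced}, its reduction is supported on the first group of indices, where it is an eigenvector of $\overline{\mathbf{G}}_\delta$ with eigenvalue $\overline\eta$. As $\delta$ and $\overline\eta$ vary, these reductions form a basis. So the eigenvectors are the columns of a matrix in $\mathrm{GL}(\oo)$.
\end{proof}

\subsection{The induction argument}
The matrices $\mathbf{M}_0,\dots,\mathbf{M}_3$ have entries in $\mathbb{Z}_3$. By \eqref{eq:Qfirst}, their characteristic polynomials factor into irreducibles over $\mathbb{F}_3$ as
\[
\overline Q_0=1,\qquad\overline Q_1=x,\qquad\overline Q_2=x^2+x+2,\qquad\overline Q_3=(x+2)(x^2+2x+2).
\]
In particular,
\begin{equation}
\overline Q_r\overline Q_{r+1}\ \text{has distinct roots for $r=0,1,2$}.
\label{eq:base}
\end{equation}
The next lemma propagates this fact through the base-$3$ digits of $n$.

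\begin{lemma}
For every $n\ge0$, the matrices $\mathbf{M}_n$ and $\mathbf{M}_{n+1}$ are integrally diagonalizable. The $2n+1$ roots of $Q_nQ_{n+1}$ in $\mathbb{C}_3$, listed with multiplicity, are at mutual distance at least $1$.
\label{lem:induction}
\end{lemma}
\begin{proof}
This is clear for $n=0$. We assume it for some $q\ge0$ and deduce it for $3q$, $3q+1$, and $3q+2$, which suffices by strong induction.

Let $n=3q+r$ with $r\in\{0,1,2,3\}$. Write each index as $j=3a+s$ with $s\in\{0,1,2\}$, and group the indices by $s$. Group $s$ has $n_s$ elements, where $n_s=q+1$ for $s<r$ and $n_s=q$ for $s\ge r$. Also
\[
n-1-j=3(n_s-1-a)+s^*,\qquad
s^*:=\begin{cases}r-1-s,&s<r,\\r+2-s,&s\ge r.\end{cases}
\]
Since $1+\frac12\equiv0\pmod 3$, separating the multiples of $3$ in a harmonic sum gives
\begin{equation}
H_{3a+s}-\tfrac13H_a\equiv H_s\pmod{3\mathbb{Z}_3},\qquad H_{2-s}\equiv H_s\pmod{3\mathbb{Z}_3}.
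\label{eq:harmonic}
\end{equation}
An off-diagonal entry of \eqref{eq:M} with both indices in the same group is exactly $1/(3(a-a'))$. An entry joining different groups $s,s'$ is congruent to $1/(s-s')$. Consequently
\begin{equation}
\mathbf{M}_n=\tfrac13\bigl(\mathbf{M}_{n_0}\oplus\mathbf{M}_{n_1}\oplus\mathbf{M}_{n_2}\bigr)+\mathbf{C},
\label{eq:split}
\end{equation}
where $\mathbf{C}$ has entries in $\mathbb{Z}_3$ and its blocks satisfy
\[
\mathbf{C}_{ss}\equiv(H_s+H_{s^*})\mathbb{I},\qquad
\mathbf{C}_{ss'}\equiv\frac{\mathbf{1}\mathbf{1}^\top}{s-s'}\quad(s\ne s')\pmod3.
\]

Choose $\mathbf{V}_q,\mathbf{V}_{q+1}\in\mathrm{GL}(\oo)$ diagonalizing $\mathbf{M}_q,\mathbf{M}_{q+1}$, and conjugate \eqref{eq:split} by $\mathbf{V}_{n_0}\oplus\mathbf{V}_{n_1}\oplus\mathbf{V}_{n_2}$. The result has the form $\mathbf{D}+\mathbf{G}$ of Lemma~\ref{lem:perturb}. Indeed, the diagonal entries of $\mathbf{D}$ are numbers $\xi/3$ with $\xi$ a root of $Q_qQ_{q+1}$, and distinct ones are at distance at least $3$ by hypothesis. We now compute the submatrices $\mathbf{G}_{\xi/3}$ modulo $3$.
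\begin{itemize}
\item If $Q_{q+1}(\xi)=0$, then $\xi/3$ occurs once in each group $s<r$ and nowhere else. The diagonal entries are $H_s+H_{r-1-s}$. By \eqref{eq:CM}, the off-diagonal entries are $1/(s-s')$. Hence $\mathbf{G}_{\xi/3}\equiv\mathbf{M}_r$.
\item If $Q_q(\xi)=0$, then $\xi/3$ occurs once in each group $s=r+i$, $0\le i\le2-r$, and nowhere else. By \eqref{eq:harmonic}, the diagonal entries are $H_{r+i}+H_{2-i}\equiv H_{2-r-i}+H_i$. By \eqref{eq:CM}, the off-diagonal entries are $1/(i-i')$. Hence $\mathbf{G}_{\xi/3}\equiv\mathbf{M}_{3-r}$.
\end{itemize}
By \eqref{eq:base}, Lemma~\ref{lem:perturb} applies. So $\mathbf{M}_{3q+r}$ is integrally diagonalizable, and its eigenvalues are numbers $\xi/3+\eta$ with $\eta\in\oo$. The reductions $\overline\eta$ run through the roots of $\overline Q_r$ in the first case, and through those of $\overline Q_{3-r}$ in the second.

Finally, let $r\le2$ and consider the roots of $Q_{3q+r}Q_{3q+r+1}$. Two roots attached to different $\xi$ are at distance at least $3$. For the roots attached to one $\xi$, the reductions $\overline\eta$ run through the roots of $\overline Q_r\overline Q_{r+1}$ or of $\overline Q_{3-r}\overline Q_{2-r}$. These are distinct by \eqref{eq:base}, so any two such roots are at distance exactly $1$.
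\end{proof}

The polynomial $Q_nQ_{n+1}$ has rational coefficients, and Lemma~\ref{lem:induction} shows that its discriminant is not zero. Together with Lemma~\ref{lem:matrix}, this gives the following result.

\begin{theorem}
For every $n\ge0$, the polynomial $Q_nQ_{n+1}$ has $2n+1$ distinct complex roots. The roots $a_k$ of $Q_{n+1}$ and $b_k$ of $Q_n$ form a symmetric balanced configuration with $m=n+1$.
\label{thm:simple}
\end{theorem}

\section{Application: classification and nondegeneracy of ring clusters}
\label{sec:application}
We now reverse the transformations of Section~\ref{sec:seeds}, in order to lead an arbitrary balanced configuration back to the seed. The step that lowers the degrees is a version of the reproduction procedure of Mukhin and Varchenko \cite{MV}. Repeated roots could appear along the way. We handle them by tracking trivial monodromy, in the spirit of Duistermaat and Gr\"unbaum \cite{DG}.

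\subsection{A recurrence relation}
Let $P,Q,S$ be monic polynomials of degrees $m$, $n$, $2n-m$, with $n\ge1$, and put $Z:=P'S-PS'+nPS$. Expanding both sides verifies the identity
\begin{equation}
QZ'-2Q'Z=S\,\mathcal{B}(P,Q)-P\,\mathcal{B}(Q,S).
\label{eq:Abel}
\end{equation}
If both terms on the right vanish, then $Z/Q^2$ is constant, and comparing leading coefficients gives
\begin{equation}
P'S-PS'+nPS=nQ^2.
\label{eq:rec}
\end{equation}
In particular, \eqref{eq:rec} holds for $(P,Q,S)=(Q_{n+1},Q_n,Q_{n-1})$. Conversely, \eqref{eq:rec} and $\mathcal{B}(P,Q)=0$ imply $\mathcal{B}(Q,S)=0$.

Given $Q$, relation \eqref{eq:rec} determines each of $P,S$ from the other. Indeed, two choices of $P$ would differ by a multiple of $\ee^{-nx}S$, and two choices of $S$ by a multiple of $\ee^{nx}P$.

\subsection{Descent to the seed}
To monic polynomials $P,Q$ of degrees $m>n\ge0$ we attach the linear system
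\begin{equation}
u'=\kappa fv,\quad v'=\kappa gu,\qquad f:=\ee^{-nx}\frac{Q^2}{P^2},\quad g:=\ee^{mx}\frac{P^2}{Q^2}.
\label{eq:Dirac}
\end{equation}
We call the pair $(P,Q)$ \emph{admissible} if $\mathcal{B}(P,Q)=0$ and all solutions of \eqref{eq:Dirac} are single-valued for every $\kappa\in\mathbb{C}$. In that case $f$ and $g$ have no residues, as the term of order $\kappa$ in the monodromy shows.

\begin{lemma}
The pair $(P,Q)$ of a balanced configuration is admissible.
\label{lem:admissible}
\end{lemma}
\begin{proof}
Equations \eqref{eq:balance} say exactly that $f$ and $g$ have no residues. At a root $a$ of $P$, the function $f$ has a double pole and $g$ has a double zero. Expand a solution with constant initial data in powers of $\kappa$. The coefficients satisfy $u_{k+1}'=fv_k$ and $v_{k+1}'=gu_k$, with $u_0,v_0$ constant.

We claim that near $a$, each $u_k$ is meromorphic with at most a simple pole, and each $v_k$ is analytic with $v_k'(a)=0$. If this holds for $k$, then $fv_k$ has at most a double pole and no residue, and $gu_k$ vanishes at $a$. So it holds for $k+1$. The monodromy around $a$ is therefore trivial. At a root of $Q$, exchange $(f,u)$ with $(g,v)$.
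\end{proof}

\begin{lemma}
Let $(P,Q)$ be admissible, with $n\ge1$. Then $2n-m\ge0$, and there is a monic polynomial $S$ of degree $2n-m$ satisfying \eqref{eq:rec}. The pair $(Q,S)$ is admissible.
\label{lem:descent}
\end{lemma}
\begin{proof}
Since $f$ has no residues and $n\ne0$, partial fractions and integration by parts give a primitive of $f$ of the form $F=-\ee^{-nx}\rho/n$, with $\rho$ rational. Then $\rho-\rho'/n=Q^2/P^2$. Hence $S:=\rho P$ satisfies \eqref{eq:rec}, and $S\sim x^{2n-m}$ at infinity.

We check that $S$ has no poles. Suppose that $P$ and $Q$ vanish at some point to orders $\alpha,\beta\ge0$. The lowest-order term of $\mathcal{B}(P,Q)=0$ gives $(\alpha-\beta)^2=\alpha+\beta$. If $\alpha\le\beta$, then $f$ and $\rho$ are analytic at that point. If $k:=\alpha-\beta>0$, then $\alpha=k(k+1)/2$ and $\rho$ has a pole of order $2k-1$. So the order of $S$ there is
\[
\alpha-2k+1=\tfrac12(k-1)(k-2)\ge0.
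\]
Thus $S$ is a monic polynomial of degree $2n-m$, and $\mathcal{B}(Q,S)=0$ by \eqref{eq:Abel}.

For $\kappa\ne0$, make the gauge transformation $\widetilde u:=Fv-u/\kappa$, $\widetilde v:=u/F$. It is single-valued and invertible, and it takes \eqref{eq:Dirac} to
\[
\widetilde u'=\kappa\,gF^2\,\widetilde v,\qquad\widetilde v'=\kappa\,\frac{f}{F^2}\,\widetilde u.
\]
Here
\[
gF^2=\frac1{n^2}\,\ee^{-(2n-m)x}\frac{S^2}{Q^2},\qquad\frac f{F^2}=n^2\,\ee^{nx}\frac{Q^2}{S^2}.
\]
After $\widetilde u$ is multiplied by $n^2$, this is the system \eqref{eq:Dirac} for the pair $(Q,S)$. Its solutions are therefore single-valued. For $\kappa=0$ they are constant.
\end{proof}

Start with any balanced configuration and apply Lemma~\ref{lem:descent} repeatedly. Each step lowers both degrees by $m-n$, and the degrees stay nonnegative. So we reach an admissible pair $(P_*,1)$ with $\deg P_*=m-n$. For this pair the equation $\mathcal{B}=0$ reads $P_*''=0$. Hence $m-n=1$, and after a translation $(P_*,1)=(Q_1,Q_0)$. Since \eqref{eq:rec} determines $P$ from $Q$ and $S$, retracing the steps shows that the original pair is a translate of $(Q_{n+1},Q_n)$.

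\subsection{Nondegeneracy}
The same descent can be done to first order. Let $R:=\mathbb{C}[\tau]/(\tau^2)$.

\begin{lemma}
Let $P,Q\in R[x]$ be monic, congruent to $Q_{n+1},Q_n$ modulo $\tau$, and such that $\mathcal{B}(P,Q)=0$. Then there is $\gamma\in\mathbb{C}$ with $P(x)=Q_{n+1}(x+\gamma\tau)$ and $Q(x)=Q_n(x+\gamma\tau)$.
\label{lem:rigid}
\end{lemma}
\begin{proof}
This is clear for $n=0$, so let $n\ge1$ and argue by induction. By Theorem~\ref{thm:simple}, $P=\prod(x-a_k)$ with $a_k\in R$, where the differences $a_j-a_k$ for $j\neq k$ and the values $Q(a_k)$ are units. Evaluating $\mathcal{B}(P,Q)=0$ at $a_k$ gives $2Q'/Q-P''/P'=n$ there. The partial fraction expansion of $Q^2/P^2$ is therefore
\[
\frac{Q^2}{P^2}=\sum_kh_k\left[\frac1{(x-a_k)^2}+\frac n{x-a_k}\right],\qquad h_k:=\frac{Q(a_k)^2}{P'(a_k)^2}.
\]
It follows that the polynomial $S:=nP\sum_kh_k/(x-a_k)$ satisfies \eqref{eq:rec}. The leading coefficients in \eqref{eq:rec} show that $S$ is monic of degree $n-1$. Since \eqref{eq:rec} determines $S$, we have $S\equiv Q_{n-1}$ modulo $\tau$.

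Identity \eqref{eq:Abel} holds over $R$, and $P$ is monic, so $\mathcal{B}(Q,S)=0$. By induction, after replacing $x$ by $x-\gamma\tau$ we may assume that $Q=Q_n$ and $S=Q_{n-1}$. Write $P=Q_{n+1}+\tau\dot P$. Then \eqref{eq:rec} gives $(\ee^{nx}\dot P/Q_{n-1})'=0$. As $\dot P$ is a polynomial, it vanishes.
\end{proof}

Let $(\dot a_k,\dot b_k)$ lie in the kernel of the Jacobian of \eqref{eq:balance} at the configuration of Theorem~\ref{thm:simple}. The points $a_k+\tau\dot a_k$ and $b_k+\tau\dot b_k$ solve \eqref{eq:balance} over $R$, and their differences are units. For the corresponding monic polynomials, $\mathcal{B}(P,Q)$ has degree less than $2n+1$ and vanishes at these $2n+1$ points, so it is zero. Lemma~\ref{lem:rigid} now shows that all the $\dot a_k$ and $\dot b_k$ are equal. The configuration is nondegenerate.

\subsection{Real roots and conclusion}
It remains to see which points lie on the axis of symmetry. Relation \eqref{eq:rec} can be written as
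\[
\left(\ee^{nx}\frac{Q_{n+1}}{Q_{n-1}}\right)'=n\,\ee^{nx}\left(\frac{Q_n}{Q_{n-1}}\right)^2.
\]
The function in parentheses on the left is thus increasing between its real poles. It tends to $0$ at $-\infty$ and to $+\infty$ at $+\infty$.

If $Q_{n-1}$ has no real root, this function is positive, so $Q_{n+1}$ has no real root. If $Q_{n-1}$ has exactly one real root, then $Q_n$ does not vanish there by Theorem~\ref{thm:simple}, and the function has a simple pole. It is positive to the left of the pole and increases from $-\infty$ to $+\infty$ to the right of it. So $Q_{n+1}$ has exactly one real root. Starting from $Q_0=1$ and $Q_1=x$, we conclude that $Q_n$ has no real root for even $n$ and exactly one for odd $n$.

Collecting the results of this section, we have proved the following.

\begin{theorem}
Let $m>n\ge0$. Equations \eqref{eq:balance} have a solution in distinct points if and only if $m=n+1$. In that case the solution is unique up to translation and relabeling, and it is given by the roots $a_k$ of $Q_{n+1}$ and the roots $b_k$ of $Q_n$. This configuration is symmetric and nondegenerate, and exactly one of its $2n+1$ points is real.
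\label{thm:rings}
\end{theorem}

Theorems~\ref{thm:planar} and~\ref{thm:rings} supply the hypotheses of the two gluing theorems for all $n$.

\begin{corollary}
For every $n\ge1$ there is a speed $c_*(n)>0$ such that for $0<c<c_*(n)$, equation \eqref{eq:GP} has
\begin{itemize}
\item a solution in $\mathbb{R}^2$ with $n(n+1)/2$ vortices of each of the degrees $1$ and $-1$;
\item an axisymmetric solution in $\mathbb{R}^3$ with $n+1$ positively and $n$ negatively oriented vortex rings.
\end{itemize}
In particular, in both dimensions the number of traveling waves of speed $c$, counted modulo the symmetries of \eqref{eq:GP}, tends to infinity as $c\to0$.
\label{cor:waves}
\end{corollary}

\end{document}
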